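\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$H_\infty$-calculus without diagonalization]
{Bounded $H_\infty$-calculus for Douglis-Nirenberg systems without diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denk, Saal, and Seiler that a parameter-elliptic
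Douglis-Nirenberg system on $\rz^n$, with symbols of type $(1,\delta)$ and an arbitrary
lower order perturbation, has a bounded $H_\infty$-calculus after a shift. The resolvent
is compared directly with the quantized inverse of the symbol. The resulting Dunford
integral is then estimated by an elementary inequality for rational functions, which
depends on the number of poles but not on their position. Neither a diagonalization nor
an asymptotic parametrix is needed, and the diagonal orders may coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

A common way to obtain maximal regularity for a parabolic evolution equation is to show
that the underlying operator has a bounded $H_\infty$-calculus in the sense of McIntosh
\cite{Mcin}, and then to apply the theorem of Dore and Venni \cite{DoVe}; see \cite{KuWe}
for this circle of ideas. For coupled equations, such as those of thermoelastic plates,
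the operator is a Douglis-Nirenberg system, and the eigenvalues of its symbol grow at
different rates. Parameter-ellipticity for such systems was studied by Kozhevnikov
\cite{Kozh} and by Denk, Mennicken, and Volevich \cite{DMV}. Denk, Saal, and Seiler
\cite[Theorem 4.5]{DSS} proved that it implies a bounded $H_\infty$-calculus, also in the
presence of lower order perturbations that are not pseudodifferential.

The different growth rates are the main obstacle. For a scalar elliptic symbol of order
$r$ one closes the contour of the Dunford integral at $|\lambda|\approx\spk{\xi}^r$ and
takes absolute values, as in Escher and Seiler \cite{EsSe}. For a system with several
orders this loses a factor $\log\spk{\xi}$. The proof in \cite{DSS} therefore reduces the
problem to the scalar case. Following Kozhevnikov, the system is diagonalized modulo
smoothing operators by an infinite recursion. The conjugating operator is then corrected
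so as to be invertible, its inverse is controlled by spectral invariance, and a second
recursion provides a parameter-dependent parametrix. We know of no other proof in this
generality. The theorem of Bilyj, Schrohe, and Seiler \cite{BSS} admits matrix-valued
symbols $a$, but its hypothesis makes $\|a\|\,\|a^{-1}\|$ bounded for large $|\xi|$, which
excludes different growth rates. Agresti and Hussein \cite{AgHu} treat diagonally dominant
block operators, while in a parameter-elliptic system diagonal entries may vanish.

The purpose of this note is to prove the theorem without separating the eigenvalues. Every
derivative in $(x,\xi)$ of $(A(x,\xi)-\lambda)^{-1}$ is a rational function of $\lambda$,
and the number of its poles is bounded independently of $(x,\xi)$. By Lemma
\ref{lem:rational}, this fact and a bound of order $|\lambda|^{-1}$ already control the
Dunford integral. The whole proof consists of that lemma, one symbol estimate (Lemma
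\ref{lem:symbol}), and one Neumann series (Proposition \ref{prop:resolvent}); they are
combined in Theorem \ref{thm:main}. From pseudodifferential theory we use only
boundedness in Sobolev spaces and the leading term of the composition formula. In
\cite{DSS} the diagonalization also serves to identify two notions of ellipticity. We prove
their equivalence directly in Proposition \ref{prop:minors}, so that the theorem is
obtained under either hypothesis. Sections \ref{sec:5} and \ref{sec:6} deal with H\"older
continuous coefficients and with other scales of spaces.

Lemma \ref{lem:rational} is related to the Kreiss matrix theorem. That the entries of a
matrix resolvent are rational of bounded degree was exploited by LeVeque and Trefethen
\cite{LeTr} and by Spijker \cite{Spij}. The closest result is due to Vitse \cite{Vits}: an
algebraic operator $T$ with $\|(z-T)^{-1}\|\le C/(|z|-1)$ for $|z|>1$ satisfies
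$\|f(T)\|\le\frac{16}{\pi}\,C\deg(T)\|f\|_\infty$, with the supremum taken over the unit
disc. Our lemma is a scalar counterpart for sectors, and we prove it from Cauchy's theorem.
The device of changing $f$ by a multiple of a function that vanishes on the spectrum is
familiar in that subject, see Nikolski \cite{Niko}. From \cite{DSS} we retain the rescaling
of the symbol by diagonal matrices, the way in which the perturbation is absorbed, and the
reduction in Section \ref{sec:5}. Our contribution is to replace the diagonalization by an
estimate of Kreiss type, applied to all derivatives of the inverse symbol.

\section{Douglis-Nirenberg systems: Notation and standard facts}\label{sec:2}

Fix $0\le\delta<1$ and write $\spk{\xi}=(1+|\xi|^2)^{1/2}$. For $\mu\in\rz$, let
$S^\mu_\delta$ be the Fr\'echet space of smooth functions on $\rz^n\times\rz^n$ with
 $$|\partial_\xi^\beta\partial_x^\gamma a(x,\xi)|\le
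   C_{\beta\gamma}\spk{\xi}^{\mu-|\beta|+\delta|\gamma|}$$
for all multi-indices $\beta,\gamma$; the best constants are the seminorms. The
associated pseudodifferential operator $a(x,D)$ acts on tempered distributions. We need two
textbook facts about scalar symbols, see \cite{Kuma} and \cite[Chapter 13]{Tay1}.

\begin{theorem}\label{thm:standard}
Let $\mu,\nu,\sigma\in\rz$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] The map $a\mapsto a(x,D)$ is continuous from $S^\mu_\delta$ to
 $\calL(H^\sigma_p(\rz^n),H^{\sigma-\mu}_p(\rz^n))$.
\item[(b)] For $a\in S^\mu_\delta$ and $b\in S^\nu_\delta$ one has
 $a(x,D)b(x,D)=(a\#b)(x,D)$, where $(a,b)\mapsto a\#b-ab$ is a continuous bilinear map
 $S^\mu_\delta\times S^\nu_\delta\to S^{\mu+\nu-(1-\delta)}_\delta$.
\end{itemize}
\end{theorem}

\begin{definition}\label{def:system}
Let $l_1,\ldots,l_q,m_1,\ldots,m_q$ be real numbers with $r_i:=l_i+m_i\ge0$ for all $i$.
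We call $A(x,D)=(a_{ij}(x,D))_{1\le i,j\le q}$ a Douglis-Nirenberg system if
$a_{ij}\in S^{l_i+m_j}_\delta$ for all $i,j$.
\end{definition}

The proofs in \cite{DSS} are written for $r_1>\ldots>r_q$, with the remark that equalities
can be accommodated. Here the $r_i$ need be neither ordered nor distinct, except in the
criterion of Proposition \ref{prop:minors}.

\section{$\Lambda$-elliptic systems and their inverse symbols}\label{sec:3}

\subsection{Two forms of parameter-ellipticity}\label{sec:3.1}

Fix $0<\theta<\pi$ and put
 $$\Sigma=\{\lambda\ne0:|\arg\lambda|<\theta\},\qquad\Lambda=\cz\setminus\Sigma,\qquad
   \Lambda_\rho=\{\lambda\in\Lambda:|\lambda|\ge\rho\}.$$

\begin{definition}\label{def:elliptic}
The system $A(x,D)$ is $\Lambda$-elliptic if there are $c>0$ and $R\ge0$ with
\begin{equation}\label{eq:elliptic}
 |\det(A(x,\xi)-\lambda)|\ge c\prod_{j=1}^q(\spk{\xi}^{r_j}+|\lambda|)
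 \qquad\text{for }x\in\rz^n,\ |\xi|\ge R,\ \lambda\in\Lambda.
\end{equation}
\end{definition}

We normalize $A-\lambda$ by means of the diagonal matrices
 $$L=\diag(\spk{\xi}^{l_j}),\qquad M=\diag(\spk{\xi}^{m_j}),\qquad
   W=\diag(1+|\lambda|\spk{\xi}^{-r_j}).$$
The matrix $B=L^{-1}AM^{-1}$ is bounded in $(x,\xi)$. Write $\lambda=t\omega$ with $t\ge0$
and $|\omega|=1$, and let $u_j(t)=t/(\spk{\xi}^{r_j}+t)\in[0,1]$. Then
\begin{equation}\label{eq:T}
 T:=L^{-1}(A-\lambda)M^{-1}W^{-1}=B\diag(1-u_j(t))-\omega\diag(u_j(t)).
\end{equation}
Thus $T$ is bounded in $(x,\xi,\lambda)$, and the inequality in \eqref{eq:elliptic} says
exactly that $|\det T|\ge c$.

The next proposition is \cite[Theorem 3.3]{DSS}; see also \cite{DMV}. A reader who takes
\eqref{eq:elliptic} as the hypothesis may skip it.

\begin{proposition}\label{prop:minors}
Let $r_1>\ldots>r_q$. Put $A[\kappa]=(a_{ij})_{1\le i,j\le\kappa}$ and
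$E_\kappa=\diag(0,\ldots,0,1)\in\cz^{\kappa\times\kappa}$. Then $A(x,D)$ is
$\Lambda$-elliptic if and only if there are $c>0$ and $R\ge0$ with
\begin{equation}\label{eq:minors}
 |\det(A[\kappa](x,\xi)-\lambda E_\kappa)|\ge
 c\,\spk{\xi}^{r_1+\ldots+r_{\kappa-1}}(\spk{\xi}^{r_\kappa}+|\lambda|)
\end{equation}
for $1\le\kappa\le q$, $x\in\rz^n$, $|\xi|\ge R$, and $\lambda\in\Lambda$.
\end{proposition}
\begin{proof}
We may assume $q\ge2$. For $\omega\in\Lambda$ with $|\omega|=1$, the function
 $$\Phi(u)=\big|\det\big(B\diag(1-u_j)-\omega\diag(u_j)\big)\big|,\qquad u\in[0,1]^q,$$
is Lipschitz continuous, uniformly in $(x,\xi,\omega)$. Condition \eqref{eq:elliptic} says
that $\Phi\ge c$ on the curve $\Gamma_\xi=\{u(t):t\ge0\}$. Condition \eqref{eq:minors} says
that $\Phi(0,\ldots,0,u_\kappa(t),1,\ldots,1)\ge c$, with $u_\kappa(t)$ in position $\kappa$.
In other words, $\Phi\ge c$ on the union $\Gamma$ of the $q$ edges
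$\{0\}^{\kappa-1}\times[0,1]\times\{1\}^{q-\kappa}$ of the cube. Since we may decrease $c$
and increase $R$, it suffices to show that the Hausdorff distance between $\Gamma_\xi$ and
$\Gamma$ tends to $0$ as $|\xi|\to\infty$.

Let $\eta=\max_{\kappa<q}\spk{\xi}^{(r_{\kappa+1}-r_\kappa)/2}$, which tends to $0$, and
assume $\eta\le1/2$. Put $t_0=\infty$, $t_q=0$, and
$t_\kappa=\spk{\xi}^{(r_\kappa+r_{\kappa+1})/2}$ for $0<\kappa<q$. As $t$ runs through
$[t_\kappa,t_{\kappa-1})$, we have $u_j(t)\le\eta$ for $j<\kappa$ and $u_j(t)\ge1-\eta$ for
$j>\kappa$, while $u_\kappa(t)$ takes all values in $[\eta,1-\eta]$. So this piece of
$\Gamma_\xi$ and the $\kappa$-th edge have Hausdorff distance at most $\eta$ in the maximum
norm.
\end{proof}

\subsection{Estimate of the inverse symbol}\label{sec:3.2}

\begin{lemma}\label{lem:symbol}
Let $A(x,D)$ be $\Lambda$-elliptic. There is a $\rho\ge1$ such that
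 $$G(x,\xi;\lambda)=\big(g_{ij}(x,\xi;\lambda)\big)_{1\le i,j\le q}
   :=(A(x,\xi)-\lambda)^{-1}$$
exists for all $x,\xi\in\rz^n$ and $\lambda\in\Lambda_\rho$, and, for each $0\le\tau\le1$,
\begin{equation}\label{eq:symbol}
 \big\{|\lambda|^\tau g_{ij}(\cdot,\cdot\,;\lambda):\lambda\in\Lambda_\rho\big\}
 \quad\text{is bounded in}\quad S^{\tau r_i-m_i-l_j}_\delta.
\end{equation}
In each of these spaces, $g_{ij}$ depends continuously on $\lambda$.
\end{lemma}

Note that for $\tau=1$ the order in \eqref{eq:symbol} is $l_i-l_j$.

\begin{proof}
For $|\xi|\le R$ the matrix $A$ is bounded, so there $|\det T|\to1$ uniformly as
$|\lambda|\to\infty$. Together with \eqref{eq:elliptic} this gives a $\rho\ge1$ such that
$|\det T|$ is bounded below on $\rz^n\times\rz^n\times\Lambda_\rho$. By Cramer's rule,
$T^{-1}=WMGL$ is bounded on this set. Since $\|W^{-1}\|\le1$, so is $MGL$.

By the rule $\partial G=-G(\partial A)G$, the derivative
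$\partial_\xi^\beta\partial_x^\gamma G$ is a linear combination of products
$GA_1G\cdots A_kG$, where $A_\nu=\partial_\xi^{\beta_\nu}\partial_x^{\gamma_\nu}A$,
$\sum\beta_\nu=\beta$, and $\sum\gamma_\nu=\gamma$. Now
 $$WM(GA_1G\cdots A_kG)L=T^{-1}\prod_{\nu=1}^k\big[(L^{-1}A_\nu M^{-1})(MGL)\big]
   =O\big(\spk{\xi}^{-|\beta|+\delta|\gamma|}\big).$$
Taking the $(i,j)$-th entry, we find
 $$(1+|\lambda|\spk{\xi}^{-r_i})\,|\partial_\xi^\beta\partial_x^\gamma g_{ij}|
   \le C_{\beta\gamma}\spk{\xi}^{-m_i-l_j-|\beta|+\delta|\gamma|}.$$
This implies \eqref{eq:symbol}, because $1+y\ge y^\tau$ for $y>0$. Finally,
$G(\lambda)-G(\lambda')=(\lambda-\lambda')G(\lambda)G(\lambda')$. The products
$g_{ik}(\lambda)g_{kj}(\lambda')$ are bounded in $S^{-m_i-l_j}_\delta$, by
\eqref{eq:symbol} with $\tau=0$ for the first factor and $\tau=1$ for the second. This
gives the continuity.
\end{proof}

\section{The $H_\infty$-calculus for perturbed systems}\label{sec:4}

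Fix $s\in\rz$, $1<p<\infty$, and $\eps>0$, and put
 $$\calH=\bigoplus_{i=1}^qH^{s-l_i}_p(\rz^n),\qquad
   \calD=\bigoplus_{j=1}^qH^{s+m_j}_p(\rz^n),\qquad
   \calD_\eps=\bigoplus_{j=1}^qH^{s+m_j-\eps}_p(\rz^n).$$
Since all $r_i\ge0$, the space $\calD$ is densely embedded in $\calH$. The object of this
section is the operator
\begin{equation}\label{eq:operator}
 \calA=A(x,D)+K:\calD\subset\calH\longrightarrow\calH,
\end{equation}
where $A(x,D)$ is a $\Lambda$-elliptic Douglis-Nirenberg system and
$K\in\calL(\calD_\eps,\calH)$ is arbitrary. The condition on $K$ persists when $\eps$ is
decreased, so we assume $\eps\le1-\delta$. We also fix $0<\tau\le1$ with $\tau r_i\le\eps$
for all $i$.

\subsection{Approximation of the resolvent}\label{sec:4.1}

\begin{proposition}\label{prop:resolvent}
If $\rho$ is large enough, then $\Lambda_\rho$ lies in the resolvent set of $\calA$, and for
$\lambda\in\Lambda_\rho$ we have
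$\|(\calA-\lambda)^{-1}\|_{\calL(\calH)}\le C|\lambda|^{-1}$ and
\begin{equation}\label{eq:resolvent}
 \|(\calA-\lambda)^{-1}-G(x,D;\lambda)\|_{\calL(\calH)}\le C|\lambda|^{-1-\tau}.
\end{equation}
\end{proposition}
\begin{proof}
Write $G_\lambda=G(x,D;\lambda)$. Theorem \ref{thm:standard}(a) and \eqref{eq:symbol}, with
the exponents $0$, $\tau$, and $1$, give
\begin{equation}\label{eq:three}
 \|G_\lambda\|_{\calL(\calH,\calD)}\le C,\quad
 \|G_\lambda\|_{\calL(\calH,\calD_\eps)}\le C|\lambda|^{-\tau},\quad
 \|G_\lambda\|_{\calL(\calH)}\le C|\lambda|^{-1}.
\end{equation}
Since $G$ is the pointwise inverse of $A-\lambda$, we have
\begin{align*}
 (\calA-\lambda)G_\lambda&=1+S_\lambda\ \text{ on }\calH,&
 S_\lambda&=(A\#G-AG)(x,D;\lambda)+KG_\lambda,\\
 G_\lambda(\calA-\lambda)&=1+S'_\lambda\ \text{ on }\calD,&
 S'_\lambda&=(G\#A-GA)(x,D;\lambda)+G_\lambda K.
\end{align*}
The symbols $|\lambda|^\tau g_{ij}$ are bounded in $S^{\eps-m_i-l_j}_\delta$, and
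$\eps\le1-\delta$. Hence, by Theorem \ref{thm:standard}(b),
\begin{align*}
 |\lambda|^\tau(a_{ik}\#g_{kj}-a_{ik}g_{kj})&\quad\text{is bounded in }S^{l_i-l_j}_\delta,\\
 |\lambda|^\tau(g_{ik}\#a_{kj}-g_{ik}a_{kj})&\quad\text{is bounded in }S^{m_j-m_i}_\delta.
\end{align*}
Matrices with entries of order $l_i-l_j$ act boundedly on $\calH$, and those with entries of
order $m_j-m_i$ act boundedly on $\calD_\eps$. Using the second estimate of \eqref{eq:three}
for the terms containing $K$, we obtain
 $$\|S_\lambda\|_{\calL(\calH)}+\|S'_\lambda\|_{\calL(\calD_\eps)}\le C|\lambda|^{-\tau}.$$
Enlarge $\rho$ so that the right-hand side is at most $1/2$ on $\Lambda_\rho$. Then
$\calA-\lambda$ is injective on $\calD\subset\calD_\eps$, and
$G_\lambda(1+S_\lambda)^{-1}:\calH\to\calD$ is a right inverse. Therefore
 $$(\calA-\lambda)^{-1}=G_\lambda(1+S_\lambda)^{-1}
   =G_\lambda-G_\lambda S_\lambda(1+S_\lambda)^{-1}\in\calL(\calH).$$
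In particular $\calA$ is closed. Both claimed bounds follow from the third estimate of
\eqref{eq:three}.
\end{proof}

\subsection{Dunford integrals and rational functions}\label{sec:4.2}

Let $H$ be the space of holomorphic functions $f$ on $\Sigma$ that satisfy
$|f(\lambda)|\le C\min(|\lambda|^d,|\lambda|^{-d})$ for some $C,d>0$, and let $\|f\|_\infty$
be the supremum of $|f|$ on $\Sigma$. On $\partial\Lambda=\partial\Sigma$, oriented as the
boundary of $\Sigma$, we use the non-tangential limits of $f$, which exist almost everywhere.

\begin{definition}\label{def:calculus}
Let $Q$ be a closed, densely defined operator in a Banach space $X$ whose resolvent exists
on $\Lambda$ and is $O((1+|\lambda|)^{-1})$ there. Then $Q$ has a bounded
$H_\infty$-calculus on $\Sigma$ if the operators
 $$f(Q)=\frac{i}{2\pi}\int_{\partial\Lambda}f(\lambda)(Q-\lambda)^{-1}\,d\lambda,
   \qquad f\in H,$$
satisfy $\|f(Q)\|_{\calL(X)}\le C\|f\|_\infty$ with $C$ independent of $f$.
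\end{definition}

The calculus then extends to all bounded holomorphic functions on $\Sigma$, see \cite{KuWe}.
The following lemma takes the place of the diagonalization.

\begin{lemma}\label{lem:rational}
Let $h$ be a rational function with at most $N$ poles in $\cz$, counted with multiplicity,
all of them in $\Sigma$. If $|\lambda h(\lambda)|\le C_0$ on $\partial\Lambda$, then
 $$\Big|\int_{\partial\Lambda}f(\lambda)h(\lambda)\,d\lambda\Big|
   \le8\theta NC_0\|f\|_\infty\qquad\text{for all }f\in H.$$
\end{lemma}
\begin{proof}
We construct a function $b$ that cancels the poles of $h$ and for which $1-b$ is integrable
against $|d\lambda|/|\lambda|$. The variable $w=\lambda^{\pi/(2\theta)}$ maps $\Sigma$ onto
the right half-plane. We may assume that there are exactly $N$ poles. Let $w_1,\ldots,w_N$
be their images, repeated according to multiplicity, and put
 $$b=\prod_{k=1}^Nb_k,\qquad
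   b_k(\lambda)=\frac{(w-w_k)(w-\overline{w_k})}{(w+|w_k|)^2}
   =1-\frac{2(|w_k|+\re w_k)\,w}{(w+|w_k|)^2}.$$
The function $bh$ is holomorphic in $\Sigma$, continuous on $\overline\Sigma$, and
$O(|\lambda|^{-1})$ at infinity. Hence
\begin{equation}\label{eq:cauchy}
 \int_{\partial\Lambda}fbh\,d\lambda=0,
\end{equation}
by Cauchy's theorem in the sectors $|\arg\lambda|\le\theta'$ and dominated convergence as
$\theta'\uparrow\theta$.

On $\partial\Lambda$ we have $w=\pm iy$ with $y\ge0$, and
$|d\lambda|/|\lambda|=(2\theta/\pi)\,dy/y$. There the denominator of $b_k$ has modulus
$|w_k|^2+y^2$, and its numerator is $|w_k|^2-y^2\mp2iy\re w_k$. Thus
 $$|b_k|\le1,\qquad|1-b_k|\le\frac{4|w_k|\,y}{|w_k|^2+y^2}.$$
The first inequality gives $|1-b|\le\sum_k|1-b_k|$. By \eqref{eq:cauchy} and the second,
\begin{align*}
 \Big|\int_{\partial\Lambda}fh\,d\lambda\Big|
 &=\Big|\int_{\partial\Lambda}f(1-b)h\,d\lambda\Big|\\
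 &\le C_0\|f\|_\infty\sum_{k=1}^N\frac{4\theta}{\pi}
   \int_0^\infty\frac{4|w_k|\,dy}{|w_k|^2+y^2}
 =8\theta NC_0\|f\|_\infty.\qedhere
\end{align*}
\end{proof}

\subsection{The theorem of Denk, Saal, and Seiler}\label{sec:4.3}

\begin{theorem}\label{thm:main}
Let $\calA$ be the operator \eqref{eq:operator}. There is an $\alpha_0>0$ such that, for
every $\alpha\ge\alpha_0$, the operator $\calA+\alpha$ in $\calH$ has a bounded
$H_\infty$-calculus on $\Sigma=\cz\setminus\Lambda$. The bound is uniform in
$\alpha\ge\alpha_0$.
\end{theorem}
\begin{proof}
Take $\rho$ from Proposition \ref{prop:resolvent} and put $\alpha_0=\rho/\sin(\theta/2)$.
Let $\alpha\ge\alpha_0$ and $\lambda\in\Lambda$. Then $\lambda-\alpha\in\Lambda$, since
$\Sigma+\alpha\subset\Sigma$. Moreover,
\begin{equation}\label{eq:shift}
 |\lambda-\alpha|^2\ge|\lambda|^2+\alpha^2-2\alpha|\lambda|\cos\theta
 \ge\sin^2(\theta/2)\,(|\lambda|+\alpha)^2.
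\end{equation}
So $\lambda-\alpha\in\Lambda_\rho$, and by Proposition \ref{prop:resolvent} the operator
$\calA+\alpha$ meets the assumptions of Definition \ref{def:calculus}. For $f\in H$ define
 $$F(x,\xi)=\frac{i}{2\pi}\int_{\partial\Lambda}f(\lambda)\,G(x,\xi;\lambda-\alpha)\,d\lambda.$$
By Lemma \ref{lem:symbol} and the decay of $f$, the integral for the entry $F_{ij}$ converges
absolutely in $S^{l_i-l_j}_\delta$. It therefore commutes with derivatives in $(x,\xi)$ and
with the passage from symbols to operators. From \eqref{eq:resolvent} and \eqref{eq:shift}
we get
\begin{equation}\label{eq:error}
 \|f(\calA+\alpha)-F(x,D)\|_{\calL(\calH)}
 \le C\|f\|_\infty\int_0^\infty\frac{dt}{(t+\alpha)^{1+\tau}}
 =\frac{C}{\tau\alpha^{\tau}}\|f\|_\infty.
\end{equation}

It remains to estimate $F$. Fix $x$, $\xi$, $i$, $j$, and multi-indices $\beta,\gamma$, and let
 $$h(\lambda)=\partial_\xi^\beta\partial_x^\gamma g_{ij}(x,\xi;\lambda-\alpha).$$
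By Cramer's rule and the quotient rule, $h$ is a polynomial in $\lambda$ divided by
$\det(A(x,\xi)+\alpha-\lambda)^{1+|\beta|+|\gamma|}$. Hence $h$ is rational with at most
$q(1+|\beta|+|\gamma|)$ poles, none of which lies in $\Lambda$. By \eqref{eq:symbol} with the
exponent $1$ and by \eqref{eq:shift},
 $$|\lambda h(\lambda)|\le C_{\beta\gamma}\spk{\xi}^{l_i-l_j-|\beta|+\delta|\gamma|},
   \qquad\lambda\in\Lambda,$$
where $C_{\beta\gamma}$ does not depend on $x$, $\xi$, or $\alpha$. Lemma \ref{lem:rational}
yields
\begin{equation}\label{eq:F}
 |\partial_\xi^\beta\partial_x^\gamma F_{ij}(x,\xi)|
 \le4q(1+|\beta|+|\gamma|)\,C_{\beta\gamma}\,\|f\|_\infty\,
 \spk{\xi}^{l_i-l_j-|\beta|+\delta|\gamma|}.
\end{equation}
By Theorem \ref{thm:standard}(a), $\|F(x,D)\|_{\calL(\calH)}\le C\|f\|_\infty$. Together
with \eqref{eq:error} this proves the theorem.
\end{proof}

\section{Coefficients of H\"older regularity}\label{sec:5}

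For completeness we deduce the version for non-smooth symbols, \cite[Theorem 5.4]{DSS}, by
the same reduction as there. For $t>0$, let $\calC^t_*=B^t_{\infty,\infty}(\rz^n)$, and let
$\calC^t_*S^\mu_\delta$ be the class of symbols that satisfy, for all $\beta$,
 $$|\partial_\xi^\beta a(x,\xi)|\le C_\beta\spk{\xi}^{\mu-|\beta|},\qquad
   \|\partial_\xi^\beta a(\cdot,\xi)\|_{\calC^t_*}\le C_\beta\spk{\xi}^{\mu-|\beta|+\delta t}.$$
Two standard facts about $a\in\calC^t_*S^\mu_\delta$ are needed, see
\cite[Chapter 13, \S9]{Tay1} and \cite[Chapter 1]{Tay2}. First,
$a(x,D):H^{\sigma+\mu}_p(\rz^n)\to H^\sigma_p(\rz^n)$ is bounded if $-(1-\delta)t<\sigma<t$
and $1<p<\infty$. Second, for $\delta<\delta'<1$ there is an $a'\in S^\mu_{\delta'}$ with
$a-a'\in\calC^t_*S^{\mu-t(\delta'-\delta)}_{\delta'}$.

Subsection \ref{sec:3.1} used only the bounds $|a_{ij}|\le C\spk{\xi}^{l_i+m_j}$, so it
applies to such symbols without change.

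\begin{theorem}\label{thm:hoelder}
Suppose that $a_{ij}\in\calC^{t_i}_*S^{l_i+m_j}_\delta$, where $t_i>0$ and
$-(1-\delta)t_i<s-l_i<t_i$ for all $i$, and that \eqref{eq:elliptic} holds. Then, for all
sufficiently large $\alpha$, the operator $A(x,D)+\alpha:\calD\subset\calH\to\calH$ has a
bounded $H_\infty$-calculus on $\Sigma$.
\end{theorem}
\begin{proof}
Choose $\delta'\in(\delta,1)$ with $-(1-\delta')t_i<s-l_i$ for all $i$, and put
$\eps=(\delta'-\delta)\min_it_i$. By the second fact, $a_{ij}=a'_{ij}+k_{ij}$ with
$a'_{ij}\in S^{l_i+m_j}_{\delta'}$ and $k_{ij}\in\calC^{t_i}_*S^{l_i+m_j-\eps}_{\delta'}$. By
the first, $K=(k_{ij}(x,D))$ belongs to $\calL(\calD_\eps,\calH)$. The matrices \eqref{eq:T}
formed with $A$ and with $A'=(a'_{ij})$ are bounded and differ by $O(\spk{\xi}^{-\eps})$,
uniformly in $(x,\lambda)$. The same is then true of their determinants, so $A'(x,D)$ is
$\Lambda$-elliptic. Now apply Theorem \ref{thm:main}, with $\delta'$ in place of $\delta$, to
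$A'(x,D)+K$.
\end{proof}

\section{Further remarks}\label{sec:6}

The Sobolev scale entered Section \ref{sec:4} only through Theorem \ref{thm:standard}(a) and
the density of $\calD$ in $\calH$. Theorem \ref{thm:main} therefore holds, with the same
proof, in every scale of Banach spaces of tempered distributions with these two properties.
This covers the scales on $\rz^n$ listed in \cite[Section 7]{DSS}: the Besov and
Triebel-Lizorkin spaces with both indices in $(1,\infty)$, and the little H\"older spaces.
For the latter one requires $s-l_i>0$ for all $i$ and takes $\eps<\min_j(s+m_j)$, so that only
positive smoothness occurs.

It is also observed in \cite{DSS} that $f(\calA+\alpha)$ is itself pseudodifferential if
$K=0$. Only for this additional statement do we use spectral invariance. Let $\calB$ be the
Fr\'echet algebra of operator matrices whose $(i,j)$-th entry has its symbol in
$S^{l_i-l_j}_\delta$. Conjugation by $\diag(\spk{D}^{l_j})$ identifies $\calB$ with the
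matrices of operators of order zero. So its group of invertible elements is open and
inversion is continuous, by results of Beals and Waelbroeck; see \cite[Section 1]{BSS}.
If $K=0$, the proof of Proposition \ref{prop:resolvent} shows that $|\lambda|G_\lambda$ and
$|\lambda|^\tau S_\lambda$ are bounded continuous functions with values in $\calB$. After
enlarging $\rho$, the function $(1+S_\lambda)^{-1}$ is continuous from $\Lambda_\rho$ to
$\calB$ and tends to $1$ at infinity, hence is bounded. Consequently \eqref{eq:resolvent} and
\eqref{eq:error} hold for every seminorm of $\calB$. In view of \eqref{eq:F}, we get
$f(\calA+\alpha)\in\calB$ for $f\in H$, with each seminorm bounded by a multiple of
$\|f\|_\infty$.

\end{document}
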